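# The Subcomplete Forcing Axiom from strong condensation to the failure of diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakai proved that a strengthening of the Subcomplete Forcing Axiom is consistent and implies $\diamondsuit^+$. From the same hypothesis, we show that his axiom is consistent with strong condensation for $H_{\omega_2}$ together with Devlin's $\diamondsuit^\sharp$, and that it implies neither. We also show that none of the implications $\diamondsuit^\sharp\Rightarrow\diamondsuit^+\Rightarrow\diamondsuit^*\Rightarrow\diamondsuit\Rightarrow\mathsf{CH}$ reverses over $\mathsf{SCFA}$. In particular, $\mathsf{SCFA}+\mathsf{CH}$ does not imply $\diamondsuit$.

## 1. Introduction

All diamonds are on $\omega_1$. Assuming a supercompact cardinal, Jensen [J1] proved that the Subcomplete Forcing Axiom $\mathsf{SCFA}$ is consistent with $\diamondsuit$. Fuchs and Switzer [FS] extended this to $\infty$-$\mathsf{SCFA}$. Sakai [Sa] introduced an axiom $\vec K$-$\mathsf{SCFA}$, for a $\diamondsuit$-model sequence $\vec K$, with
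$$\vec K\text{-}\mathsf{SCFA}\ \Rightarrow\ \infty\text{-}\mathsf{SCFA}\ \Rightarrow\ \mathsf{SCFA}.$$
He proved that it is consistent and makes $\vec K$ a $\diamondsuit^+$-sequence. To my knowledge, $\diamondsuit^+$ is the strongest guessing principle on $\omega_1$ previously known to be compatible with $\mathsf{SCFA}$, and it was open whether $\mathsf{SCFA}+\mathsf{CH}$ implies $\diamondsuit$.

We consider two principles that hold in $L$ and imply $\diamondsuit^+$.

**Strong condensation for $H_{\omega_2}$** (Woodin [W]). There is a bijection $h:\omega_2\to H_{\omega_2}$ such that every elementary substructure of $\mathcal H=(H_{\omega_2},\in,h)$ collapses to $\mathcal H_\gamma=(h[\gamma],\in,h{\restriction}\gamma)$ for some $\gamma$.

**$\diamondsuit^\sharp$** (Devlin [D]; see [FMR, §2]). There are countable, transitive, primitive recursively closed sets $W_\delta\ni\delta$, for $\delta<\omega_1$, such that:

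- for every $B\subseteq\omega_1$ there is a club $C$ with $B\cap\delta,\ C\cap\delta\in W_\delta$ for all $\delta\in C$;
- if a $\Pi^1_2$ sentence holds in $\mathfrak A=(\omega_1,\in,(A_n)_{n<\omega})$, then for stationarily many $\delta$, the set $W_\delta$ contains $\mathfrak A{\restriction}\delta$ and satisfies that the sentence holds there.

**Theorem 1.** If there is a supercompact cardinal, then some forcing extension satisfies all of the following:

1. $\vec K$-$\mathsf{SCFA}$ for a $\diamondsuit$-model sequence $\vec K$;
2. strong condensation for $H_{\omega_2}$;
3. $\diamondsuit^\sharp$, with reflection for all second-order sentences.

**Theorem 2.** If there is a supercompact cardinal, then each of the following holds in some forcing extension.

- (a) $\vec K$-$\mathsf{SCFA}$ holds for a $\diamondsuit$-model sequence, but $\diamondsuit^\sharp$ and strong condensation for $H_{\omega_2}$ both fail.
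- (b) $\infty$-$\mathsf{SCFA}+\diamondsuit^*$ holds and there are no Kurepa trees, so $\diamondsuit^+$ fails.
- (c) $\infty$-$\mathsf{SCFA}+\diamondsuit+\neg\diamondsuit^*$ holds.
- (d) $\infty$-$\mathsf{SCFA}+\mathsf{CH}$ holds, together with the forcing axiom for Dee-complete ${<}\omega_1$-proper posets. Hence all Aronszajn trees are special and $\diamondsuit$ fails.

Theorem 1 strengthens Sakai's consistency theorem, and Theorem 2(a) shows that the strengthening is strict. One cannot add $\square_{\omega_1}$ to Theorem 1, since $\mathsf{SCFA}+\mathsf{CH}$ refutes it (Jensen; see [SS]). Part (c) describes the usual model and is included only to complete the picture.

**Method and credit.** Sakai fixes a guessing sequence first and then works with the generic filters that it guesses. We first choose a generic filter for the whole iteration over a countable model, and then make the first coordinate of the iteration predict it.

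Coding into a generic function on $\omega_1$ follows the forcings for condensation of Wu and of Friedman and Holy; see [FH, HWW]. Our supports are a variant of Shelah's revised countable support [Sh] and Miyamoto's nice iterations [Mi]. Taking limits of embeddings is Jensen's technique. Section 6 adapts Shelah's argument for not adding reals [Sh, Ch. V]. I recall the idea of towers of movable embeddings from Jensen's notes [J2], which treat "sub" versions of Shelah's conditions. I have not been able to compare Section 6 with those notes, and no result from them is used.

## 2. Definitions

$\mathsf{ZFC}^-$ includes Collection. We write $L^A_\chi=(L_\chi[A],\in,A\cap L_\chi[A])$. Posets carry their separative preorders, which does not change their generic filters. A forcing axiom asserts the existence of filters meeting any $\aleph_1$ dense sets.

A transitive $M\models\mathsf{ZFC}^-$ is *full* if it belongs to a transitive $M^+\models\mathsf{ZF}^-$ such that every function in $M^+$ from an element of $M$ into $M$ belongs to $M$. Fullness passes to set-generic extensions [Sa, §2.3].

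A regular $\theta$ and $a\in H_\theta$ *verify that $Q\in H_\theta$ is $\infty$-subcomplete* if the following holds. Suppose that:

- $H_\theta\subseteq N=L^A_\chi\models\mathsf{ZFC}^-$;
- $M$ is countable and full, and $b\in M$;
- $\sigma:M\prec N$, $a\in\operatorname{ran}\sigma$ and $\sigma(\bar Q)=Q$;
- $g\subseteq\bar Q$ is $M$-generic.

Then some $q\in Q$ forces that there is $\sigma':M\prec N$ which agrees with $\sigma$ at $b$ and $\bar Q$ and satisfies $\sigma'[g]\subseteq\dot G$. Every $\sigma$-closed poset is $\infty$-subcomplete.

A sequence $\vec K=\langle K_\delta:\delta<\omega_1\rangle$ is a *$\diamondsuit$-model sequence* if each $K_\delta$ is a countable transitive $\mathsf{ZFC}^-$ model in which $\delta$ is a countable ordinal, and every $B\subseteq\omega_1$ satisfies $B\cap\delta\in K_\delta$ for stationarily many $\delta$.

Call $(M,g)$ *caught* if, for $\delta=\omega_1^M$, we have $M,g\in K_\delta$ and $M$ is countable in $K_\delta$. Restricting the definition of $\infty$-subcompleteness to caught pairs gives Sakai's *$\vec K$-subcompleteness*. The axioms $\infty$-$\mathsf{SCFA}$ and $\vec K$-$\mathsf{SCFA}$ are the forcing axioms for these two classes.

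## 3. Scheduled iterations

Fix a supercompact $\kappa$. All iterations have length $\kappa$, with names for the iterands in $V_\kappa$.

### 3.1 Conditions

A condition in $P_\lambda$ is a sequence $p=\langle p(\xi):\xi<\lambda\rangle$ that has a *schedule*. Here $p(\xi)$ is a $P_\xi$-name for an element of $\dot Q_\xi$, taken from a fixed set of representatives modulo forced equality. A schedule is a sequence of $P_\xi$-names $s(\xi)$ for countable subsets of $\lambda$ such that, for $0<\xi<\lambda$,
$$\Vdash_\xi\quad \xi\notin\bigcup_{\nu<\xi}s(\nu)\ \Longrightarrow\ p(\xi)=1\text{ and }s(\xi)=\emptyset .$$
We put $q\le p$ if $q{\restriction}\xi\Vdash q(\xi)\le p(\xi)$ for all $\xi$.

Along a generic filter, call $\xi$ *active* if it can be reached from $0$ by finitely many increasing steps $\nu\mapsto\nu'\in s(\nu)$. There are countably many active coordinates. At all other coordinates, $p$ and $s$ are trivial.

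Schedules can be restricted, united, and enlarged by adding an ordinal to $s(0)$. So we may restrict a condition, replace an initial segment by a stronger condition, or change one coordinate. Consequently $P_\xi$ is a complete suborder of $P_\lambda$, and $P_{\xi+1}\cong P_\xi*\dot Q_\xi$. Write $G_\xi$ for the generic on $P_\xi$ and $G(\xi)$ for the generic on $Q_\xi$.

**(I1)** *We have $p\in G_\lambda$ if and only if $p(\xi)^{G_\xi}\in G(\xi)$ for all $\xi<\lambda$.*

Indeed, suppose $q$ forces the right side. If $q\not\le p$, separativity gives a coordinate $\xi$ and an extension of $q$ forcing $p(\xi)\notin\dot G(\xi)$. So $q\le p$.

**(I2)** *If $\lambda$ is inaccessible and $P_\xi\in V_\lambda$ for all $\xi<\lambda$, then $P_\lambda$ is the direct limit.*

Indeed, choose $0<\beta<\lambda$ such that $s(\nu)\subseteq\beta$ is forced for all $\nu<\beta$. No coordinate $\ge\beta$ can be active. Since $\kappa$ is Mahlo, the usual $\Delta$-system argument now shows that $P_\kappa$ is $\kappa$-c.c.

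Let $P_\eta/G_\xi=\{p\in P_\eta:p{\restriction}\xi\in G_\xi\}$. We say that *$G_\xi$ extends to $G_\eta$ so that $\Phi$* if some member of $P_\eta/G_\xi$ forces $\Phi$. Finitely many such extensions can be composed. The next lemma composes $\omega$ many. In applications, $T_\xi$ is the set of finite runs of a recursion that have reached stage $\xi$.

**Lemma 3.1.** For $\xi<\eta$, let $T_\xi\in V[G_\xi]$ be a set of finite sequences, given by a name. Suppose it is forced that, for every $t\in T_\xi$, there is $\zeta\in(\xi,\eta)$ such that $G_\xi$ extends to $G_\zeta$ so that $t$ has a proper extension in $T_\zeta$. Then, for any $t_0\in T_{\xi_0}$, the filter $G_{\xi_0}$ extends to $G_\eta$ so that there are $\xi_0<\xi_1<\cdots$ and $t_0\subsetneq t_1\subsetneq\cdots$ with $t_n\in T_{\xi_n}$.

*Proof.* Fix a name $\dot t_0$ and, in $V$, a well-order of a sufficiently large set. Along any generic, perform the following recursion. If the value of $\dot t_n$ is not in $T_{\xi_n}$, stop. Otherwise choose the least tuple $(\xi_{n+1},q_n,s_n,\dot t_{n+1})$ such that:

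- $\xi_n<\xi_{n+1}<\eta$;
- $q_n\in P_{\xi_{n+1}}/G_{\xi_n}$ has schedule $s_n$;
- $q_n$ forces that $\dot t_{n+1}\in T_{\xi_{n+1}}$ properly extends $\dot t_n$.

This tuple depends only on $G_{\xi_n}$. Hence $V[G_\nu]$ can determine whether $\xi_n\le\nu<\xi_{n+1}$ for some $n$. Let $q(\nu)$ name the value of $q_n(\nu)$ in that case, and $1$ otherwise.

Let $s(\nu)$ name $s_n(\nu)$ when $\xi_n<\nu<\xi_{n+1}$. When $\nu=\xi_n$ and the recursion continues, let it name the countable set $\{\xi_{n+1}\}\cup\bigcup_{\mu\le\nu}s_n(\mu)$. Otherwise let it name $\emptyset$. Finally, add $\xi_0$ to $s(0)$.

Then $s$ is a schedule for $q$, and $q$ is trivial below $\xi_0$. If $G_\eta$ extends $G_{\xi_0}$ and contains $q$, then (I1) gives $q_n\in G_{\xi_{n+1}}$ by induction on $n$. So the recursion never stops. ∎

### 3.2 Realizing generic filters

Each iterand comes with ground-model data: its kind and, where relevant, a verifying cardinal $\theta_\xi$ and a name $\dot a_\xi$ for a verifying parameter. Fix $\lambda\le\kappa$, and let $c$ code the iteration up to $\lambda$ together with these data.

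Fix a regular $\theta$ much larger than the hereditary size of $c$ and all the $|H_{\theta_\xi}|$. Call $N=L^A_\chi\models\mathsf{ZFC}^-$ *suitable* if $H_\theta\subseteq N$. We add a constant for $c$ to $N$. All embeddings preserve constants.

There is a suitable $N$ that is full: take $\chi$ regular and let $A$ be a bounded subset of $\chi$ coding $H_\theta$. Then $L_{\chi^+}[A]$ witnesses fullness. Collapsing a countable elementary submodel of a large $H_\Theta$ that contains both structures gives a full $M$ and $\sigma:M\prec N$, with any prescribed element in the range.

Bars denote the versions of objects in $M$. If $g$ is $M$-generic for $\bar P_j$, write $g_k$ for its restriction to $\bar P_k$ and $g(k)$ for its $k$-th coordinate.

An embedding $\sigma:M\prec N$ *realizes* $g$ if $\sigma[g]\subseteq G_{\sigma(j)}$. It then lifts to an elementary embedding $M[g]\to N[G_{\sigma(j)}]$, also written $\sigma$. Such embeddings fix all sets that are hereditarily countable in their domains.

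**Lemma 3.2.** Let $M$ be countable and transitive, and let $N$ be suitable.

1. Suppose $\sigma_n:M\prec N$ and $\sigma_n(x)$ is eventually constant for each $x$. Then the pointwise limit is elementary, and it realizes every filter realized by all but finitely many $\sigma_n$.
2. Suppose $j$ is a limit ordinal, $g$ is $M$-generic for $\bar P_j$, and in $V[G_{\sigma(j)}]$ the embedding $\sigma$ realizes $g_k$ for all $k<j$. Then $\sigma$ realizes $g$.

*Proof.* Each instance of (1) involves only finitely many elements of $M$.

For (2), let $p\in\sigma[g]$ and take a schedule $s\in\operatorname{ran}\sigma$ for $p$. If $\nu=\sigma(k)$ with $k<j$, then the value of $s(\nu)$ is a countable set of ordinals in the range of the lift of $\sigma$ to $M[g_k]$. It is therefore a subset of $\operatorname{ran}\sigma$. So all active coordinates lie in $\operatorname{ran}\sigma$. At these coordinates $p$ belongs to the generic by hypothesis, and elsewhere it is trivial. Apply (I1). ∎

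**Lemma 3.3.** Let $M$ be countable and full, and let $N$ be suitable. In $V[G_\xi]$, suppose that $g$ is $M$-generic for $\bar P_{k+1}$, that $\sigma:M\prec N$ realizes $g_k$, and that $\sigma(k)=\xi$. Assume either that $Q_\xi$ is $\infty$-subcomplete, or that $P_\xi$ preserves $\omega_1$, $Q_\xi$ is $\vec K$-subcomplete and $(M,g)$ is caught. Then, for any $b\in M$, the filter $G_\xi$ extends to $G_{\xi+1}$ so that some $\sigma'$ realizes $g$ and agrees with $\sigma$ at $b$ and $k$.

*Proof.* This is the usual successor step; compare [Sa, §4.2, Claim 2]. The structure $N[G_\xi]$ is interdefinable with $L^B_\chi$, where $B$ codes $A$ and $G_\xi$, and it includes $H_\theta^{V[G_\xi]}$. The model $M[g_k]$ is full. In the second case, $(M[g_k],g(k))$ is caught.

Apply the definition of subcompleteness to the lift of $\sigma$ and to $g(k)$, keeping the images of $b,k,\bar c,g_k$ fixed. Restrict the resulting embedding to $M$, which is definable in $M[g_k]$ from its predicate. ∎

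### 3.3 Obtaining forcing axioms

Let $\Gamma$ be the class of $\infty$-subcomplete posets, the class of $\vec K$-subcomplete posets, or the class in Section 6. Fix a Laver function $F:\kappa\to V_\kappa$.

An iteration is *$\Gamma$-guided* if it follows this rule at inaccessible stages $\xi$: when $F(\xi)$ consists of a $P_\xi$-name $\dot Q$ and data forced to verify $\dot Q\in\Gamma$, put $\dot Q_\xi=\dot Q$. In the $\vec K$ case, this includes that $\vec K$ is forced to be a $\diamondsuit$-model sequence, so that $P_\xi$ preserves $\omega_1$. Unspecified iterands are trivial and count as $\infty$-subcomplete.

**Lemma 3.4.** Suppose a $\Gamma$-guided $P_\kappa$ adds no reals and, in the $\vec K$ case, forces that $\vec K$ is a $\diamondsuit$-model sequence. Then it forces $\mathsf{CH}$, $\kappa=\omega_2$ and the forcing axiom for $\Gamma$. Moreover, $\mathrm{Add}(\omega_1,1)$ is used at cofinally many stages.

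*Proof.* By the Laver property, $\mathrm{Add}(\omega_1,1)$ and $\mathrm{Col}(\omega_1,\xi)$ are each used at cofinally many stages $\xi$. With the $\kappa$-c.c., this gives $\mathsf{CH}$ and $\kappa=\omega_2$.

Let $Q\in\Gamma$ in $V[G_\kappa]$. By making its name trivial off a condition, we may assume that fixed data are forced to verify $\dot Q\in\Gamma$. Take a supercompactness embedding $e:V\to V'$, with $V'$ sufficiently closed, such that $e(F)(\kappa)$ consists of $\dot Q$ and these data.

The verification remains valid in $V'[G_\kappa]$. Indeed, the relevant $H_\theta$ is the same. Also, the existence of an embedding $\sigma'$ as in Section 2 is absolute, being equivalent to the ill-foundedness of a tree of finite approximations.

Thus $e(P_\kappa)$ begins with $P_\kappa*\dot Q$. By (I2), $e$ lifts to $V[G_\kappa]$ in an extension by $e(P_\kappa)/G_\kappa$. The pointwise image of the generic on $Q$ belongs to the target model. It generates a filter meeting every member of $e(\mathcal D)=e[\mathcal D]$, for any family $\mathcal D\in V[G_\kappa]$ of $\aleph_1$ dense sets. Elementarity finishes the proof. ∎

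## 4. Proof of Theorem 1

### 4.1 Four iterations

Let $Q_0$ consist of pairs $(e,f)$ of functions whose domains are countable ordinals, ordered by extension. We require that $e$ is an injection into $H_{\omega_1}$, and that each $f(\delta)$ is a countable transitive $\mathsf{ZFC}^-$ model in which $\delta$ is a countable ordinal. This poset adds an injection $h_0:\omega_1\to H_{\omega_1}$ and a sequence $\vec K$.

Until preservation is proved, $\omega_1$ means $\omega_1^V$. We use two further kinds of iterand.

**Coding stages.** These are the stages $\alpha+1$ with $\omega_1\le\alpha<\kappa$. They extend $h_0$ to a function $h$ on $\kappa$.

Fix an enumeration of $V_\kappa$ in type $\kappa$. Let $h(\alpha)$ be the value of the first $P_\nu$-name, for any $\nu\le\alpha$, whose value is not in $h[\alpha]$. Each name has fewer than $\kappa$ predecessors, so $h$ is a bijection from $\kappa$ onto $V_\kappa[G_\kappa]$.

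Put $T_\alpha=\operatorname{trcl}\{\alpha,h(\alpha)\}$. For $z\subseteq T_\alpha$, define $\pi_z(u)=\{\pi_z(v):v\in u\cap z\}$. Let
$$S_\alpha=\{z\in[T_\alpha]^{\le\omega}:\ \alpha,h(\alpha)\in z\text{ and }h_0(\pi_z(\alpha))=\pi_z(h(\alpha))\}.$$
If $S_\alpha$ is cofinal in $[T_\alpha]^{\le\omega}$, let $Q_{\alpha+1}$ consist of the empty sequence and all continuous, weakly $\subseteq$-increasing sequences from $S_\alpha$ of countable successor length, ordered by extension. Otherwise let it be trivial. In the first case the generic chain has length $\omega_1$, since repetitions are allowed, and its union is $T_\alpha$.

**Club stages.** At successor stages, bookkeeping supplies each $B\subseteq\omega_1$ of the final model. We force with the closed bounded subsets of $\{\delta:B\cap\delta\in K_\delta\}$ under end-extension, provided that this set is unbounded. Otherwise we force trivially.

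Each of the following iterations begins with $Q_0$. When there are no coding stages, put $h=h_0$.

| Result | Guiding class | Additional stages |
|---|---|---|
| Theorem 1 | $\vec K$-subcomplete | coding |
| Theorem 2(a) | $\vec K$-subcomplete | none |
| Theorem 2(b) | $\infty$-subcomplete | club |
| Theorem 2(c) | $\infty$-subcomplete | none |

Fix one of them, and a full suitable $N$ for $P_\kappa$.

**Lemma 4.1.** Let $M$ be countable and full, and put $\delta=\omega_1^M$. In $V[G_\xi]$, suppose that $g$ is $M$-generic for $\bar P_j$ and that $\sigma:M\prec N$ realizes $g_i$, where $1\le i\le j$ and $\sigma(i)=\xi$. Suppose each stage $k\in[i,j)$ of $M$ satisfies one of the following.

- (R1) Its iterand is $\infty$-subcomplete.
- (R2) Its iterand is $\vec K$-subcomplete, and $(M,g_{k+1})$ is caught.
- (R3) It is a coding stage $\bar\alpha+1$, and $h_0(\bar\alpha)=\bar h(\bar\alpha)$, where $\bar h$ is computed in $M[g]$.
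- (R4) It is a club stage for $\bar B\in M[g_k]$, and $\bar B\in K_\delta$.

Then, for any $b\in M$, the filter $G_\xi$ extends to $G_{\sigma(j)}$ so that some $\sigma'$ realizes $g$ and agrees with $\sigma$ at $b$ and $j$.

*Proof.* Conditions (R1)–(R4) depend only on $M$, $g$ and $G_1$, so they survive changes of $\sigma$. We induct on $j$.

For a successor $j$, it suffices to treat $j=i+1$. Cases (R1) and (R2) follow from Lemma 3.3. In the other cases we find a lower bound for $\sigma[g(i)]$ and keep $\sigma'=\sigma$. We may assume the iterand is nontrivial.

In case (R3), the union of $\sigma[g(i)]$ is a continuous chain of countable length with union $z=\sigma[\bar T_{\bar\alpha}]$. Since $\bar T_{\bar\alpha}$ is transitive, $\pi_z$ agrees with $\sigma^{-1}$ on $z$. So (R3) says exactly that $z\in S_{\sigma(\bar\alpha)}$. Putting $z$ on top of the chain gives a lower bound.

In case (R4), we have $\sigma(\bar B)\cap\delta=\bar B\in K_\delta$. So $\bigcup g(i)\cup\{\delta\}$ is a lower bound.

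For limit $j$, choose $i=j_0<j_1<\cdots$ cofinal in $j$, and enumerate $M=\{x_n:n<\omega\}$. Start with $\sigma_0=\sigma$. The induction hypothesis and Lemma 3.1 give embeddings $\sigma_n$ realizing $g_{j_n}$, where $\sigma_{n+1}$ agrees with $\sigma_n$ at $b,j,j_{n+1},x_0,\dots,x_n$. By Lemma 3.2, their limit realizes $g$. ∎

**Lemma 4.2 (Prediction).** Let $1\le\lambda\le\kappa$ and $y\in N[G_\lambda]$. There are a countable full $M\in V$, an $M$-generic $g\in V$ for $\bar P_{\bar\lambda}$, and an embedding $\sigma\in V[G_\lambda]$ realizing $g$, such that:

1. $\sigma(\bar\lambda)=\lambda$, and $y$ is in the range of the lift of $\sigma$;
2. $(M,g)$ is caught, and the part $\bar h$ of $h$ computed in $M[g]$ satisfies $\bar h\subseteq h_0$;
3. if $\lambda=\kappa$, then $h_0(\operatorname{dom}\bar h)$ is a map from $\omega$ onto $\delta=\omega_1^M$.

*Proof.* Given $p\in P_\lambda$ and a name $\dot y\in N$, work in $V$. Choose a countable full $M$ and $\sigma:M\prec N$ with $p,\lambda,\dot y$ in its range. Choose an $M$-generic $g^*$ for the whole of $\bar P_{\bar\kappa}$, with $\bar p\in g^*_{\bar\lambda}$.

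Define $(e,f)\in Q_0$ as follows. The function $e$ is the version of $h$ in $M[g^*]$, followed by one surjection $\omega\to\delta$ that is not in $M[g^*]$. The function $f$ is the version of $\vec K$ in $M[g^*]$, followed by a model $f(\delta)$ that contains $M$, $g^*$ and an enumeration of $M$ in type $\omega$.

The condition $(e,f)$ forces that $\sigma$ realizes $g^*_1$, and that every later stage satisfies one of (R1)–(R4). Apply Lemma 4.1 to $g=g^*_{\bar\lambda}$, keeping the preimages of $p,\lambda,\dot y$ fixed. We obtain a condition that forces both $p\in\dot G_\lambda$ and the conclusion. The lemma follows by density. ∎

We draw three consequences.

- If $y$ is a real, then $y\in M[g]\subseteq V$. So no reals are added.
- If $y=(B,C)$ with $B\subseteq\omega_1$ and $C$ club, then $\delta\in C$ and $B\cap\delta\in K_\delta$. So $\vec K$ is a $\diamondsuit$-model sequence at every stage.
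- If $\lambda=\alpha+1$ is a coding stage and $y\subseteq T_\alpha$ is countable, then $y\subseteq\sigma[\bar T_{\bar\alpha}]\in S_\alpha$. So $S_\alpha$ is cofinal.

Thus the trivial alternatives at club and coding stages never occur. By Lemma 3.4, each iteration forces its intended forcing axiom and $\kappa=\omega_2$.

For the rest of this section, work in the extension by the first iteration. We have proved Theorem 1(1), and $h$ is a bijection from $\omega_2$ onto $H_{\omega_2}$.

### 4.2 Strong condensation

Let $X\prec\mathcal H$ have collapsing map $\pi$. It suffices to show that $\pi(h(\alpha))=h(\pi(\alpha))$ for $\alpha\in X\cap\omega_2$.

If $\omega_1\subseteq X$, then $X$ is transitive and there is nothing to prove. Otherwise let $\delta=X\cap\omega_1$. For $\alpha<\delta$, the map $\pi$ fixes both $\alpha$ and $h(\alpha)\in H_{\omega_1}$.

Let $\alpha\in X$ with $\alpha\ge\omega_1$. By elementarity, $X$ contains a continuous chain $\langle z_\nu:\nu<\omega_1\rangle$ of countable sets with union $T_\alpha$, all satisfying the condition that defines $S_\alpha$. Then $X\cap T_\alpha=z_\delta$. Since $T_\alpha$ is transitive,
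$$\pi(h(\alpha))=\pi_{z_\delta}(h(\alpha))=h_0(\pi_{z_\delta}(\alpha))=h(\pi(\alpha)).$$

### 4.3 The principle $\diamondsuit^\sharp$

Condensation implies $H_{\omega_1}\subseteq h[\omega_1]$. For infinite $\delta<\omega_1$, let $\gamma_\delta<\omega_1$ be least such that $h(\gamma_\delta)$ maps $\omega$ onto $\delta$. Call $\delta$ *exact* if:

- $\mathcal H_{\gamma_\delta}$ is a transitive model of $\mathsf{ZFC}^-$ in the expanded language, of height $\gamma_\delta>\delta$;
- $\mathcal H_\beta\prec\mathcal H_{\gamma_\delta}$ for cofinally many $\beta<\gamma_\delta$.

For exact $\delta$, put $W_\delta=h[\gamma_\delta]$. For other $\delta$, let $W_\delta$ be any countable transitive $\mathsf{ZFC}^-$ model containing $\delta$ and, if $\delta$ is infinite, $h{\restriction}\gamma_\delta$.

Given $B\subseteq\omega_1$, use the Skolem functions defined from $h$ to form the club
$$C=\{\delta<\omega_1:\operatorname{Hull}^{\mathcal H}(\delta\cup\{B\})\cap\omega_1=\delta\}.$$
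For $\delta\in C$, this hull collapses to some $\mathcal H_\gamma$ in which $\delta$ is uncountable. Hence $\gamma\le\gamma_\delta$. Also, $\mathcal H_\gamma$ is generated by $\delta\cup\{B\cap\delta\}$.

If $\delta$ is exact, Replacement puts these generators inside a proper elementary initial segment of $\mathcal H_{\gamma_\delta}$, so $\gamma<\gamma_\delta$. Whether or not $\delta$ is exact, it follows that $\mathcal H_\gamma\in W_\delta$. Therefore $W_\delta$ contains both $B\cap\delta$ and
$$C\cap\delta=\{\varepsilon<\delta:\operatorname{Hull}^{\mathcal H_\gamma}(\varepsilon\cup\{B\cap\delta\})\cap\delta=\varepsilon\}.$$

For reflection, let $\mathfrak A$ be a structure on $\omega_1$ in a countable language, and let $D$ be a club. Apply Lemma 4.2 with $\lambda=\kappa$ and $y=(\mathfrak A,D)$. Then $\delta\in D$ and $h{\restriction}\bar\kappa=\bar h$. Since $\delta$ is uncountable in $M[g]$, clause (3) gives $\gamma_\delta=\bar\kappa$.

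By elementarity, $\delta$ is exact and $W_\delta=(H_{\omega_2})^{M[g]}$. So $\sigma$ restricts to an elementary embedding $W_\delta\to H_{\omega_2}$ that sends $\mathfrak A{\restriction}\delta$ to $\mathfrak A$. All second-order sentences true in $\mathfrak A$ therefore reflect at $\delta$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2(a)–(c)

**Part (a).** Call $x\subseteq\delta$ *thin* if it is cofinal in $\delta$ but its limit points below $\delta$ are bounded. Consider the following statement.

> $(\dagger)$ There is a $\diamondsuit^*$-sequence $\langle W_\delta\rangle$, with each $W_\delta$ closed under pairwise intersections, such that $S=\{\delta: W_\delta\text{ contains no thin subset of }\delta\}$ is stationary.

The principle $\diamondsuit^\sharp$ implies $(\dagger)$, by reflecting the $\Pi^1_1$ statement that there is no thin set. Strong condensation also implies $(\dagger)$. To see this, let $W_\delta$ be the union of the collapses of all countable $X\prec\mathcal H$ with $X\cap\omega_1=\delta$. These collapses form a chain inside the countable set $h[\gamma_\delta]$, and each satisfies $\delta=\omega_1$.

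Suppose $(\dagger)$ holds after the second iteration. Choose $\alpha$ with $\langle W_\delta\rangle\in V[G_\alpha]$ and $Q_\alpha=\mathrm{Add}(\omega_1,1)$. Let $\dot B$ name the set added at $\alpha$. Some $p\in G_\kappa$ forces that $\dot B\cap\delta\in W_\delta$ for all $\delta$ in a club $\dot C$.

In $V[G_\alpha]$, take $Y\prec H_\Theta$ of size $\aleph_1$, with $\omega_1\subseteq Y$, containing $N$, its witness to fullness, $G_\alpha$, $p$ and $\dot C$. Enumerate $Y$ in type $\omega_1$, and code its membership relation by $E\subseteq\omega_1$.

In $V[G_\kappa]$, the set $S$ is stationary and $\vec K$ is a $\diamondsuit^+$-sequence [Sa, Proposition 5.4]. So we can choose $\delta\in S$ with $E\cap\delta\in K_\delta$, such that $E\cap\delta$ codes an elementary submodel $Y_\delta\prec Y$ containing the listed parameters, with $Y_\delta\cap\omega_1=\delta$. Collapsing $Y_\delta$ gives a caught pair $(M,g_i)$ with $M$ full, and an embedding $\sigma\in V[G_\alpha]$ realizing $g_i$, with $\sigma(i)=\alpha$.

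We now use the familiar construction of non-amalgamable Cohen generics. Inside $K_\delta$, build two $M[g_i]$-generic sets $B_0,B_1\subseteq\delta$ below $\bar p(i)$. At step $n$, extend each approximation in turn into the $n$-th dense set, padding the other with zeros, and then append a common $1$.

The set $B_0\cap B_1$ is thin, so some $B_\ell$ is not in $W_\delta$. Inside $K_\delta$, extend $g_i*B_\ell$ to an $M$-generic $g\subseteq\bar P_{\bar\kappa}$ containing $\bar p$. By Lemma 4.1, $G_\alpha$ extends to a generic containing $p$ for which $\delta\in\dot C$ and $\dot B\cap\delta=B_\ell$. This contradicts the choice of $p$.

**Part (b).** The club stages make $\vec K$ a $\diamondsuit^*$-sequence. Let $T\subseteq2^{<\omega_1}$ be a downward closed tree of height $\omega_1$ with countable levels. Choose $1\le\alpha<\kappa$ with $T\in V[G_\alpha]$. In that model $T$ has fewer than $\kappa$ cofinal branches, so it suffices to show that none is added later.

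Suppose otherwise. In $V[G_\alpha]$, let $\lambda$ be least such that some $p\in P_\lambda/G_\alpha$ forces a name $\dot b$ to be a new cofinal branch. By minimality, $p$ forces $\dot b\notin V[G_\xi]$ for all $\xi<\lambda$.

Apply Lemma 4.2 at $\alpha$ to $y=(T,\lambda,p,\dot b)$. We obtain a caught pair $(M,g_i)$ and an embedding $\sigma$ realizing $g_i$. Let $\sigma(j)=\lambda$, and enumerate level $\delta$ of $T$ as $\{t_n:n<\omega\}$. Choose $i=i_0\le i_1\le\cdots<j$ such that every $k<j$ is at most some $i_n$.

Starting with $\bar p_0=\bar p$, build generics $g_{i_n}\in K_\delta$ and conditions $\bar p_n\in\bar P_j/g_{i_n}$. The branch is forced to be new over $M[g_{i_n}]$. So we can choose $\bar p_{n+1}\le\bar p_n$ in this quotient, belonging to the $n$-th dense subset of $\bar P_j$ in $M$, that forces the branch to disagree with $t_n$. Then extend $g_{i_n}$ inside $K_\delta$ to a generic $g_{i_{n+1}}$ containing $\bar p_{n+1}{\restriction}i_{n+1}$.

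The $\bar p_n$ generate an $M$-generic $g$ with $g_k\in K_\delta$ for all $k<j$. Thus every stage in $[i,j)$ satisfies (R1) or (R4). Lemma 4.1 gives a generic containing $p$ for which $\dot b{\restriction}\delta$ differs from every $t_n$, a contradiction.

**Part (c).** The sequence $\vec K$ witnesses $\diamondsuit^-$, which is equivalent to $\diamondsuit$. Given a supposed $\diamondsuit^*$-sequence, argue as in (a), using any countable elementary submodel containing the parameters. Choose any generic $g$ extending $g_i$ and containing $\bar p$ whose set at coordinate $i$ is outside the countable set $W_\delta$. All stages from $i$ on satisfy (R1), so Lemma 4.1 gives the same contradiction. ∎

## 6. Proof of Theorem 2(d)

### 6.1 The iteration

A *completeness system* is an assignment $D(t,u)$, definable over $H_{\omega_1}$ from a parameter, of the following kind. Here $u\in H_{\omega_1}$ and $t=(\bar H,\bar Q,\bar q)$, where $\bar H$ is a countable transitive $\mathsf{ZFC}^-$ model and $\bar q$ is a condition in the poset $\bar Q\in\bar H$. The value $D(t,u)$ is a set of $\bar H$-generic filters on $\bar Q$ containing $\bar q$. We require that $\bigcap_{u\in U}D(t,u)\ne\emptyset$ for every nonempty countable $U$.

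A regular $\theta$, a parameter $a$ and a system $D$ verify that $Q$ is *Dee-complete and ${<}\omega_1$-proper* if $a,\mathcal P(Q)\in H_\theta$ and the following hold.

- Let $Z\prec H_\theta$ be countable, with $a,Q\in Z$ and $q\in Q\cap Z$. Let $t$ be the collapse of $(Z,Q,q)$. Then, for some $u$, every member of $D(t,u)$ pulls back to a subset of $Q$ with a lower bound.
- Let $\langle Z_k:k\le\gamma\rangle$, with $\gamma<\omega_1$, be a continuous chain of such models, with $\langle Z_l:l\le k\rangle\in Z_{k+1}$ for $k<\gamma$. Then every $q\in Q\cap Z_0$ has an extension that is $(Z_k,Q)$-generic for all $k$.

This covers Shelah's simple $\aleph_1$-completeness systems. Shelah proved that every Aronszajn tree is specialized by a poset of this kind [Sh, Ch. V, §§5–6]. So the forcing axiom for these posets makes all Aronszajn trees special, and therefore refutes $\diamondsuit$.

Let $\Gamma$ be the union of this class and the $\infty$-subcomplete posets. Let $P_\kappa$ be $\Gamma$-guided, with no other nontrivial stages. The data of a Dee-complete iterand include a code in $H_{\omega_1}^V$ for the definition of its system.

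By Lemma 3.4 and the $\kappa$-c.c., it suffices to show that $P_\lambda$ adds no reals for $\lambda<\kappa$. Fix $\lambda$, and assume this for all $\xi<\lambda$.

### 6.2 Towers

Fix $p^*\in P_\lambda$ and a name $\dot r$ for a real. Take a full suitable $N\in V_\kappa$ for $P_\lambda$, a countable full $M$, and $\sigma^*:M\prec N$ with $p^*,\dot r$ in its range.

Choose $A^*\subseteq\kappa$ with $L_\kappa[A^*]=V_\kappa$. Let $\mathfrak V$ be $L^{A^*}_\kappa$ with constants for $c$ and $N$. A *level* is an elementary substructure of $\mathfrak V$ with universe $V_\chi$ for some $\chi\le\kappa$. Every level is suitable.

Choose a continuous chain $\langle Y_k:k<\omega_1\rangle$ of countable elementary submodels of $H_{\kappa^+}$, with $\mathfrak V,\sigma^*\in Y_0$ and $\langle Y_l:l\le k\rangle\in Y_{k+1}$. Let $M_k$ be the collapse of $\mathfrak V{\restriction}(Y_k\cap V_\kappa)$. The collapse of $Y_k$ witnesses that $M_k$ is full.

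If $X$ is the range of any elementary embedding of $M_k$ into a level, then
$$X\cap H_{\omega_1}^V=Y_k\cap H_{\omega_1}^V.\tag{1}$$
In particular, $\langle M_l:l\le k'\rangle\in X$ for all $k'<k$.

Let $R$ be a level and $i\le j<\omega_1$. In $V[G_\xi]$, a *tower on $(i,j]$ in $R$* is a sequence of embeddings $\tau_k:M_k\prec R$, for $i<k\le j$, whose ranges $X_k$ satisfy:

- (T1) $\xi\in X_k$, and $G_\xi\cap X_k$ meets every dense subset of $P_\xi$ that belongs to $X_k$.
- (T2) $X_k=\bigcup_{i<l<k}X_l$ for limit $k$.
- (T3) For $i<k<j$, we have $\langle\tau_l:i<l\le k\rangle\in X_{k+1}[G_\xi]$, and some level that includes $X_k$ is an element of $X_{k+1}$.

By (T1), $X_k[G_\xi]\prec R[G_\xi]$ and $X_k[G_\xi]\cap V=X_k$. The $X_k$ are increasing. We say that the tower *contains* $a$ if $a\in X_k[G_\xi]$ for all $k\in(i,j]$. The empty tower contains everything.

**Lemma 6.1.** Let $\xi\le\eta\le\lambda$ and $i<j$. In $V[G_\xi]$, let $\vec\tau$ be a tower on $(i,j]$ in $R$ containing $\eta$, a set $a\in V$ and a condition $p\in P_\eta/G_\xi$. Let $b\in M_j$. Then $G_\xi$ extends to $G_\eta\ni p$ so that $V[G_\eta]$ has a tower $\vec\tau'$ on $(i,j]$ in $R$ that contains $a$ and satisfies $\tau'_j(b)=\tau_j(b)$.

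*Proof.* We induct lexicographically on $(\eta,j)$, for all values of the other parameters. Assume $\xi<\eta$.

If $\eta=\zeta+1$, first apply the induction hypothesis up to $\zeta$, with $p{\restriction}\zeta$ and the parameter $(a,p,\eta)$. So in the successor case we may assume $\eta=\xi+1$.

Suppose $\eta=\xi+1$ and $Q_\xi$ is ${<}\omega_1$-proper. Extend $p(\xi)$ to a condition generic for all the models $X_k[G_\xi]\cap H_{\theta_\xi}^{V[G_\xi]}$. This condition forces that $\vec\tau$ remains a tower.

Two cases remain: $\eta$ is a limit, or $\eta=\xi+1$ and $Q_\xi$ is $\infty$-subcomplete. We treat them together, building the new tower in pieces.

*Setup.* Let bars denote preimages under $\tau_j$. Enumerate $M_j=\{x_n:n<\omega\}$ with $x_0=(b,\bar\eta,\bar a,\bar p)$. If $\eta$ is a limit, choose $\bar\xi=\bar\xi_0<\bar\xi_1<\cdots$ cofinal in $\bar\eta$. Otherwise put $\bar\xi_n=\bar\xi$ for all $n$.

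At step $n$ we have, in $V[G_{\xi_n}]$, a tower on $(i_n,j]$ in $R$. Its top embedding $\sigma_n$ sends $\bar\xi_n$ to $\xi_n$ and $\bar\eta$ to $\eta$. It contains $\eta$, a set $a_n\in V$ and a condition $p_n\in P_\eta/G_{\xi_n}$. Step $0$ is given by the hypotheses.

*The recursion.* Put $\xi_{n+1}=\sigma_n(\bar\xi_{n+1})$. Choose $i_{n+1}\in[i_n,j)$ such that the model $X$ with index $i_{n+1}+1$ in the current tower contains $\sigma_n(x_n)$ and $\xi_{n+1}$. If $j$ is a successor, take $i_{n+1}=j-1$. If $j$ is a limit, use (T2), and make the $i_n$ strictly increasing and cofinal in $j$.

Suppose $i_n<i_{n+1}$. By (T3), the part on $(i_n,i_{n+1}]$ is a tower in some level $R_n\in X$. The induction hypothesis for $(\eta,i_{n+1})$ gives $p_{n+1}\le p_n$ in $P_\eta/G_{\xi_n}$ and a name $\dot t_n$ such that
$$p_{n+1}\Vdash_\eta\ \dot t_n\text{ is a tower on }(i_n,i_{n+1}]\text{ in }R_n\text{ containing }a_n.\tag{2}$$
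If $i_n=i_{n+1}$, put $R_n=\dot t_n=\emptyset$ and ignore (2). In either case, also arrange that $p_{n+1}\in\sigma_n(x_n)$ whenever this set is dense in $P_\eta$.

These requirements are first-order over $R[G_{\xi_n}]$, since $R_n$ is a set there. Their parameters lie in $X[G_{\xi_n}]$, by (1) and the choice of $X$. So we may choose $p_{n+1},\dot t_n\in X$. Put
$$a_{n+1}=(a_n,p_{n+1},\dot t_n,R_n,\sigma_n(x_n),\eta)\in X.$$

If $\eta$ is a limit, apply the induction hypothesis for $(\xi_{n+1},j)$ to the remaining tower on $(i_{n+1},j]$, with $p_{n+1}{\restriction}\xi_{n+1}$ and $a_{n+1}$. Require the new top $\sigma_{n+1}$ to agree with $\sigma_n$ at
$$x_0,\dots,x_n,\qquad \bar\xi_{n+1},\qquad \sigma_n^{-1}(a_{n+1}).$$
If $\eta=\xi+1$, simply keep the remaining tower.

*The new top.* In the limit case, Lemma 3.1 gives $G_\eta$ along which the whole recursion runs. In the successor case it runs in $V[G_\xi]$.

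Let $\sigma=\lim_n\sigma_n$. Every $a_n$ lies in its range, and the conditions $\sigma^{-1}(p_n)$ generate an $M_j$-generic $g\subseteq\bar P_{\bar\eta}$. For $k<\bar\eta$ and large $n$, we have $\sigma(k)\le\xi_n$ and $p_n{\restriction}\xi_n\in G_{\xi_n}$. So $\sigma$ realizes $g_k$ for every $k<\bar\eta$.

In the limit case, $\sigma'=\sigma$ realizes $g$ by Lemma 3.2. In the successor case, Lemma 3.3 gives an extension $G_\eta$ and an embedding $\sigma'$ realizing $g$, with $\sigma'(x_0)=\sigma(x_0)$. In both cases $p\in G_\eta$ and $\sigma'(b)=\tau_j(b)$.

*The new tower.* The map $\rho=\sigma'\circ\sigma^{-1}$ is a partial elementary map from $R$ to $R$. It fixes $a$, $\eta$ and the hereditarily countable sets in its domain.

For each nonempty piece, $\rho(R_n)$ is a level. This is because, for each formula, $\rho$ preserves the assertion that $R_n$ is a rank initial segment reflecting that formula. Also $\rho(p_{n+1})\in G_\eta$. Applying $\rho$ to (2), we see that
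$$t_n=\rho(\dot t_n)^{G_\eta}$$
is a tower on $(i_n,i_{n+1}]$ in $\rho(R_n)$, hence in $R$, and that it contains $\rho(a_n)$.

Concatenate the $t_n$ and put $\sigma'$ on top. All the models contain $a$ and satisfy (T1). The top model, and every model in a piece after the $n$-th, contains $\rho(\dot t_n)$ and $\rho(R_n)$. Together with (T3) inside the pieces, this gives (T3).

Condition (T2) below $j$ is inherited from the pieces. Suppose $j$ is a limit. Each $t_n$ is a countable sequence of countable maps and belongs to $(\operatorname{ran}\sigma')[G_\eta]$, so its models are subsets of $\operatorname{ran}\sigma'$. Conversely, $t_{n+1}$ contains $\sigma'(x_n)$. Thus (T2) also holds at $j$. ∎

### 6.3 No reals are added

From now on, towers are in $\mathfrak V$ and bars refer to $M$.

Let $i\le j\le\bar\lambda$, and let $g\in V$ be $M$-generic for $\bar P_j$. Call $g$ *attainable from $i$* if the following is forced for every $\xi$.

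> Suppose $\sigma:M\prec N$ belongs to $V[G_\xi]$, realizes $g_i$, sends $i$ to $\xi$, and is contained in a tower on $(i,j]$. Then, for every $b\in M$, the filter $G_\xi$ extends to $G_{\sigma(j)}$ so that some $\sigma':M\prec N$ realizes $g$ and agrees with $\sigma$ at $b$ and $j$.

**Lemma 6.2.** Suppose $g\in Y_{j+1}$ is attainable from $i$, and $\sigma$ as above is contained in a tower on $(i,l]$, where $l>j$. Then we can also require that $\sigma'$ is contained in a tower on $(j,l]$.

*Proof.* The model $X_{j+1}[G_\xi]$ contains $\sigma$, $b$ and $N$, and it contains $g$ by (1). By elementarity, $X_{j+1}$ contains a condition $q\in P_{\sigma(j)}/G_\xi$ and a name $\dot\sigma'$ witnessing attainability. Apply Lemma 6.1 to the part on $(j,l]$, with $p=q$ and $a=\dot\sigma'$. ∎

**Lemma 6.3.** Let $i\le j\le\bar\lambda$. Let $f\in Y_{i+1}$ be $M$-generic for $\bar P_i$, and let $\bar p\in\bar P_j/f$. Then there is an $M$-generic $g\in Y_{j+1}$ for $\bar P_j$, attainable from $i$, with $g_i=f$ and $\bar p\in g$.

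*Proof.* Attainability is expressible in $H_{\kappa^+}$ from $\mathfrak V$, $M$ and $\langle M_k:k\le j\rangle$. These parameters belong to $Y_{j+1}$, so it suffices to find $g$ in $V$. We induct on $j$. The case $i=j$ is trivial.

*Suppose $j=i+1$.* If the iterand is $\infty$-subcomplete, then any generic extending $f$ and containing $\bar p$ works, by Lemma 3.3.

Otherwise let $D$ be its completeness system. The code of $D$ is fixed by every embedding of $M$. It defines the same system in $V$ and in each $V[G_\xi]$ with $\xi<\lambda$, since these models have the same $H_{\omega_1}$. Put
$$\bar H=(H_{\bar\theta_i})^{M[f]},\qquad t=(\bar H,\bar Q_i,\bar p(i)^f).$$
Choose
$$g(i)\in\bigcap\{D(t,u):u\in Y_{i+1}\cap H_{\omega_1}\},$$
and let $g=f*g(i)$.

Let $\sigma$ and a tower be as in the definition of attainability. The model $Z=\sigma[\bar H]$ belongs to $X_{i+1}[G_\xi]$. Hence $X_{i+1}[G_\xi]$ contains a witness $u$ to Dee-completeness for $Z$ and $\sigma(\bar p(i)^f)$. Since $\xi<\lambda$, we have $u\in H_{\omega_1}^V$, so $u\in Y_{i+1}$ by (1). Thus $\sigma[g(i)]$ has a lower bound, and $\sigma'=\sigma$ works.

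*Suppose $j=k+1$ with $k>i$.* By induction, choose $g_k\in Y_{k+1}$ attainable from $i$, extending $f$ and containing $\bar p{\restriction}k$. By the preceding case, extend it to $g\ni\bar p$ attainable from $k$. Lemma 6.2, applied to $g_k$ with $l=j$, shows that $g$ is attainable from $i$.

*Suppose $j$ is a limit.* Choose $i=j_0<j_1<\cdots$ cofinal in $j$. Start with $f_0=f$ and $\bar p_0=\bar p$. Choose $\bar p_{n+1}\le\bar p_n$ in $\bar P_j/f_n$, belonging to the $n$-th dense subset of $\bar P_j$ in $M$. By induction, extend $f_n$ to a generic $f_{n+1}\in Y_{j_{n+1}+1}$ for $\bar P_{j_{n+1}}$ that contains $\bar p_{n+1}{\restriction}j_{n+1}$ and is attainable from $j_n$. The $\bar p_n$ generate an $M$-generic $g$ with $g_{j_n}=f_n$.

To check attainability, start with $\sigma_0=\sigma$ and its tower, and enumerate $M=\{x_n:n<\omega\}$. Lemmas 6.2 and 3.1 give embeddings $\sigma_n$ realizing $f_n$, each contained in a tower on $(j_n,j]$. We require $\sigma_{n+1}$ to agree with $\sigma_n$ at $b,j,j_{n+1},x_0,\dots,x_n$. By Lemma 3.2, their limit realizes $g$. ∎

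Apply Lemma 6.3 with $i=0$, $j=\bar\lambda$ and the preimage of $p^*$. This gives $g\in V$ attainable from $0$. The inverse collapsing maps of the $Y_k\cap V_\kappa$, for $0<k\le\bar\lambda$, form a tower containing $\sigma^*$.

So some condition forces that $g$ is realized by an embedding agreeing with $\sigma^*$ at the preimages of $p^*$ and $\dot r$. That condition forces $p^*\in\dot G_\lambda$ and $\dot r\in M[g]\subseteq V$. Since $p^*$ and $\dot r$ were arbitrary, $P_\lambda$ adds no reals. This completes the induction and the proof of Theorem 2. ∎
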